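# Totally bounded elements: short proofs of the characterization, lifting and axiomatization theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Arulseelan, Goldbring, Hart and Sinclair characterized the totally bounded elements of a W\*-probability space, showed that they lift from Ocneanu ultraproducts with the same bound, and deduced an effective axiomatization of W\*-probability spaces. We give short proofs of all three theorems. The characterization follows from a Tauberian division argument, under weaker hypotheses. The lifting theorem and the effective distance estimate follow from minimizing $\psi(u)+\varphi(u^{-1})$ over $\frac12\le u\le 1$. This second argument uses no modular theory, treats all ultrafilters at once, and replaces exponential bounds by polynomial ones.

## 1. Introduction

### 1.1. Statements

A *W\*-probability space* $(M,\varphi)$ is a von Neumann algebra with a faithful normal state. It acts on its GNS space $H$, with cyclic and separating vector $\omega$ and modular operator $\Delta$. Put $L=\log\Delta$, $h_a(s)=1/\cosh(s-a)$, and
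$$\|x\|_\varphi=\|x\omega\|,\qquad \|x\|^\#=\Big(\tfrac12\|x\|_\varphi^2+\tfrac12\|x^*\|_\varphi^2\Big)^{1/2}.$$
Distances and completeness refer to $\|\cdot\|^\#$. On closed operator-norm balls this metric is complete and induces the strong\* topology.

An element $x$ is *right $K$-bounded* if $\|zx\|_\varphi\le K\|z\|_\varphi$ for all $z\in M$. Let $S_K=S_K(M)$ be the set of $x$ such that $\|x\|\le K$ and both $x$ and $x^*$ are right $K$-bounded. The *totally bounded* elements form the set $M_{\rm tb}=\bigcup_K S_K$. Directly from the definition, $S_K=KS_1$ is complete, $S_KS_{K'}\subseteq S_{KK'}$, and $M_{\rm tb}$ is a \*-algebra.

**Theorem 1 (characterization).** *The algebra $M_{\rm tb}$ is strongly dense in $M$, and $h_a(L)S_K\omega\subseteq S_K\omega$ for all $a\in\mathbb R$ and $K>0$. Conversely, let $V\subseteq M$ be a strongly dense linear subspace such that $V\cap S_1$ is complete and $h_a(L)V\omega\subseteq V\omega$ for one real number $a$. Then $V\supseteq M_{\rm tb}$.*

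This contains [1, Theorem 4.3], where $V$ is a \*-subalgebra of $M_{\rm tb}$ and invariance is assumed for all $a\in\mathbb N$.

**Theorem 2 (lifting; [1, Theorem 5.5]).** *Let $(M,\varphi)=\prod_{\mathcal U}(M_i,\varphi_i)$ be an Ocneanu ultraproduct along any ultrafilter. Then $S_K(M)=\prod_{\mathcal U}S_K(M_i)$ for every $K>0$.*

For integers $n,k\ge1$ and $x\in S_n$, define, as in [1],
$$\mathrm{TB}_k(x)=\sup_{y\in S_1,\ w\in\{x,x^*\}}\frac{\max\{\|wy\|_\varphi,\|yw\|_\varphi\}}{\max\{\|y\|_\varphi,1/k\}},\qquad
\Phi_n(x)=\frac1n\sum_{k\ge1}2^{-k}(\mathrm{TB}_k(x)-1)_+ .$$
Note that $\mathrm{TB}_k(x)\le n$. We also use the simpler quantity
$$\varepsilon(x)=\sup_{y\in S_1,\ w\in\{x,x^*\}}\big(\|yw\|_\varphi^2-\|y\|_\varphi^2\big).$$

**Theorem 3 (distance estimate).** *For every $(M,\varphi)$ and $x\in S_n$,*
$$\operatorname{dist}(x,S_1)\le 9\,n^{4/3}\,\varepsilon(x)^{1/6}.\tag{1}$$
*Consequently:*

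*(a) If $0<d\le1$, $k=\lceil1100\,n^4d^{-3}\rceil$ and $\mathrm{TB}_k(x)\le1+\frac1{(n+1)k^2}$, then $\operatorname{dist}(x,S_1)<d$.*

*(b) There are uniformly computable, continuous, nondecreasing functions $\alpha_n:[0,1]\to[0,n]$, independent of $(M,\varphi)$, with $\alpha_n(0)=0$ and $\operatorname{dist}(x,S_1)\le\alpha_n(\Phi_n(x))$ for all $x\in S_n$.*

Parts (a) and (b) give [1, Theorems 5.2 and 5.3].

The *dissection* $\mathcal D(M,\varphi)$ is the metric structure with sorts $S_n(M)$. Its language and the theory $T_{W^*}$ of [1] are recalled in Section 5. An *embedding* of W\*-probability spaces is a normal, unital, state-preserving \*-homomorphism whose range is the range of a normal state-preserving conditional expectation.

**Theorem 4 (axiomatization; [1, Theorem 6.1]).** *The theory $T_{W^*}$ is effective, and its models are, up to isomorphism, exactly the dissections. With embeddings as morphisms, $\mathcal D$ is an equivalence of categories. It takes Ocneanu ultraproducts to model-theoretic ultraproducts.*

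### 1.2. Previous proofs, and what is new

Dabrowski [6] first axiomatized W\*-probability spaces, in a language with smeared multiplication. The results above, in their original forms, are due to [1], and I know of no simpler proofs than those given there. Arulseelan's extension to weights [5] refers to that work for the proof of the characterization. Lifting is not a formality: its analogue for spectral subspaces fails, by Ando and Goldbring [3].

**Characterization.** The proof in [1] passes through spectral subspaces, a lemma of Kadison about them, Connes' description of total boundedness by analytic generators, and Fejér approximation. We keep its first step, which shows that $h_a(L)$ maps $M\omega$ into $V\omega$ [1, Lemma 4.9]. The rest is replaced by the identity $\gamma=h_a\cdot(\gamma/h_a)$ for a bump function $\gamma$. This is the division trick of Wiener's Tauberian theorem; see [7, §3] for related uses of that theorem. Neither the algebra structure of $V$ nor a second value of $a$ is needed.

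**Lifting and distance.** There are two proofs of Theorem 2 in [1].

- The first goes through the distance estimate. It uses spectral cutoffs, Gaussian smoothing, polynomial approximation of a square root and a $2\times2$ amplification. The resulting $k$ is at least exponential in a power of $n/d$.
- The second uses an operator-valued Schur algorithm and $H^\infty$-lifting.

Both use the Ando–Haagerup theorem on modular groups of ultraproducts [4] and a diagonal argument. Countably complete ultrafilters require a separate proof.

The main new ingredient here, Lemma 6, replaces all of these tools. It produces a test element whose right bound comes directly from a minimization problem. We combine it with a correction argument based on Sakai's theorem (Lemma 7). That argument is due to [1, Proposition 5.9] for self-adjoint totally bounded elements; we prove it for arbitrary elements. The Hölder estimate (1) is new.

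Section 5 follows the outline of [1, §6], with shorter verifications. No result of [1] is assumed. We do not revisit its Sections 7–8 or its $H^\infty$-lifting theorems.

### 1.3. Classical results used

Besides the Kaplansky and Krein–Šmulian theorems and the Jordan decomposition, we use the following.

- **Sakai's theorem** [10]. If $\varphi\le\mu$ are positive normal functionals on $M$, then $\varphi=\mu(c\,\cdot\,c)$ for some $c\in M$ with $0\le c\le1$.
- **Tomita's theorem** [11]. The modular conjugation $J$ satisfies $JMJ=M'$, and $\sigma_t=\operatorname{Ad}\Delta^{it}$ preserves $M$. Recall that $Jx^*\omega=\Delta^{1/2}x\omega$, and that every normal functional on $M$ has the form $\langle\,\cdot\,\xi,\eta\rangle$ with $\xi,\eta\in H$.
- **Takesaki's theorem** [11, IX.4.2]. A $\sigma$-invariant unital von Neumann subalgebra is the range of a normal state-preserving conditional expectation.
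- **The Rieffel–Van Daele identity** [9]. If $P,Q$ are the real-orthogonal projections onto $\mathcal K=\overline{M_{\rm sa}\omega}$ and $i\mathcal K$, then $\mathcal K\cap i\mathcal K=0$ and $R:=P+Q=2(1+\Delta)^{-1}$.

Theorems 2 and 3 use only the first item. The last two are used only for Theorem 4.

## 2. The characterization

Let $B=\{z\omega:z\in M,\ \|z\|\le1\}$. An element $x$ is right $K$-bounded exactly when $x\omega=x'\omega$ for some $x'\in M'$ with $\|x'\|\le K$; the operator $x'$ is $z\omega\mapsto zx\omega$. Since $M'=JMJ$, this says that $x\omega\in K\,JB$. Now $JB=\Delta^{1/2}B$ and $Jx^*\omega=\Delta^{1/2}x\omega$. Therefore
$$x\in S_K\iff \Delta^rx\omega\text{ is defined and lies in }KB\text{ for }r=0,\pm\tfrac12.\tag{2}$$

Write a Schwartz function as $f(s)=\int\kappa(t)e^{its}\,dt$, and put
$$\|f\|_A=\|\kappa\|_1,\qquad T_fx=\int\kappa(t)\sigma_t(x)\,dt.$$
Then $(T_fx)\omega=f(L)x\omega$, so $T_fT_g=T_{fg}$. The map $T_f$ has norm at most $\|f\|_A$ for both $\|\cdot\|$ and $\|\cdot\|^\#$.

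The norm $\|\cdot\|_A$ is invariant under translations and dilations. The kernel of $1/\cosh s$ is the probability density $1/(2\cosh(\pi t/2))$, so $\|h_a\|_A=1$.

**Lemma 5.** *We have $T_fS_1\subseteq\|f\|_AS_1$. If $e^{\pm s/2}f(s)$ are also Schwartz functions, then $T_f$ maps the unit ball of $M$ into some $S_C$.*

*Proof.* Use (2) and the inclusion $g(L)B\subseteq\|g\|_AB$ for Schwartz $g$. For the first claim, write $\Delta^rf(L)x\omega=f(L)\Delta^rx\omega$. For the second, write $\Delta^rf(L)=g(L)$ with $g(s)=e^{rs}f(s)$. ∎

**Proof of Theorem 1.** Fix a real even $\gamma\in C_c^\infty(\mathbb R)$ with $\gamma(0)=1$, and put $\gamma_j(s)=\gamma(s/j)$. Then $\gamma_j(L)\to1$ strongly, and $T_{\gamma_j}$ commutes with adjoints because its kernel is real. Hence $T_{\gamma_j}x\to x$ boundedly and in $\|\cdot\|^\#$, for every $x\in M$. Lemma 5, applied to $\gamma_j$ and $h_a$, gives the first sentence of the theorem.

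For the converse, consider the subspace
$$X=\{z\in M:T_{h_a}z\in V\}\supseteq V.$$
The map $T_{h_a}$ is $\|\cdot\|^\#$-continuous and, by Lemma 5, sends the unit ball into some $S_C$. Since $V\cap S_C$ is complete, the unit ball of $X$ is strong\*-closed. Being convex, it is $\sigma$-weakly closed. By Krein–Šmulian, $X$ is $\sigma$-weakly closed. Normal functionals are vector functionals, so $X$ is strongly closed, and $X=M$. (For a \*-algebra $V$, one can use Kaplansky's theorem instead.)

Now let $x\in S_1$. Since $\gamma_j/h_a\in C_c^\infty(\mathbb R)$,
$$T_{\gamma_j}x=T_{h_a}\big(T_{\gamma_j/h_a}x\big)\in V\cap S_{\|\gamma\|_A}.$$
This set is complete and $T_{\gamma_j}x\to x$. Thus $x\in V$. ∎

## 3. Two lemmas on positive functionals

For a functional $\rho$ and $x\in M$, write $\rho_x(z)=\rho(x^*zx)$. The operation $\rho\mapsto\rho_x$ preserves order, and $(\rho_x)_y=\rho_{yx}$. An element $x$ is right $K$-bounded exactly when $\varphi_x\le K^2\varphi$.

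For a hermitian normal functional with Jordan decomposition $\theta=\theta_+-\theta_-$, recall that $\|\theta_+\|=\sup_{0\le z\le1}\theta(z)$. Put
$$q(x)=\|(\varphi_x-\varphi)_+\|.$$

A failure of $\psi\le\varphi$ is detected by the support of $(\psi-\varphi)_+$, but we have no control over right multiplication by that projection. The next lemma gives a substitute for which we do.

**Lemma 6 (test element).** *For every positive normal functional $\psi$ there is $y\in M$ with $0\le y\le1$ such that*
$$\varphi_{1+y}\le\varphi+\psi,\tag{3}$$
*the number $t=(\psi-\varphi)(y^2)$ is nonnegative, and*
$$\|(\psi-\varphi)_+\|\le t+3t^{1/3}.\tag{4}$$

The function minimized in the proof comes from Alberti's variational formula for the transition probability [2]. The point here is to restrict it to an operator interval.

*Proof.* The interval $\{u\in M:\frac12\le u\le1\}$ is $\sigma$-weakly compact. On it, $u\mapsto\psi(u)+\varphi(u^{-1})$ is lower semicontinuous, because
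$$\varphi(u^{-1})=\sup_{\xi\in H}\big(2\operatorname{Re}\langle\xi,\omega\rangle-\langle u\xi,\xi\rangle\big).$$
Let $u$ be a minimizer, and put
$$y=u^{-1}-1,\qquad\theta=\psi-\varphi_{1+y}.$$
Differentiating along the segment from $u$ to any $v$ in the interval gives $\theta(v-u)\ge0$. Take $v=1-e/2$, where $e$ is the support of $\theta_+$. Then
$$0\ge\theta(u-v)=\theta_+(u-\tfrac12)+\theta_-(1-u).$$
Both terms are nonnegative, so both vanish. By Cauchy–Schwarz, a leftmost or rightmost factor $u$ may therefore be replaced by $\frac12$ inside $\theta_+$, and by $1$ inside $\theta_-$. The corresponding values of $y$ are $1$ and $0$. Hence
$$\theta_u=\tfrac14\theta_+-\theta_-\le\theta,\qquad\theta(y^2)=\|\theta_+\|.$$

Since $u(1+y)=1$, we also have $\theta_u=\psi_u-\varphi\ge-\varphi$. Thus $\theta\ge-\varphi$, which is (3).

Next,
$$t=\theta(y^2)+\varphi\big((1+y)^2y^2-y^2\big)=\|\theta_+\|+\varphi(2y^3+y^4).$$
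So $\|\theta_+\|\le t$, and Hölder's inequality gives $\|y\|_\varphi\le\varphi(y^3)^{1/3}\le t^{1/3}$. For $0\le z\le1$ we conclude that
$$(\psi-\varphi)(z)=\theta(z)+\varphi(yz+zy+yzy)\le\|\theta_+\|+3\|y\|_\varphi\le t+3t^{1/3}.\qquad∎$$

**Lemma 7 (correction).** *For every $x\in M$ there is $b\in S_1$ with*
$$\|x-b\|^\#\le(1+\|x\|)\sqrt{q(x)+q(x^*)}.$$

*Proof.* Put $\eta=q(x)+q(x^*)$ and
$$\mu=\varphi+(\varphi_x-\varphi)_++(\varphi_{x^*}-\varphi)_+.$$
Then $\mu(1)=1+\eta$, and $\varphi_w\le\mu$ for $w\in\{1,x,x^*\}$. Sakai's theorem gives $0\le c\le1$ with $\mu_c=\varphi$. Set $b=cxc$.

Since $\varphi_{cw}\le\mu_c=\varphi$, the elements $c$, $cx$ and $cx^*$ are right $1$-bounded. So are their products $b$, $b^*$ and $(b^*b)^m$. In particular $\varphi((b^*b)^{2m})\le1$ for all $m$. As $\varphi$ is faithful, this forces $\|b\|\le1$. Thus $b\in S_1$.

For $w\in\{1,x,x^*\}$,
$$\|(1-c)w\|_\varphi^2\le\mu((1-c)^2)\le\mu(1-c^2)=\eta.$$
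Now use $w-cwc=(1-c)w+cw(1-c)$ with $w=x$ and $w=x^*$. ∎

## 4. Lifting and the distance estimate

We recall the Ocneanu ultraproduct [8, 4]. Let $\mathcal I$ be the set of bounded families $(a_i)$ with $\lim_{\mathcal U}\|a_i\|^\#=0$. Let $\mathcal N$ be the C\*-algebra of bounded families that multiply $\mathcal I$ into itself on both sides. The ultraproduct is the W\*-probability space $M=\mathcal N/\mathcal I$ with state $\varphi=\lim_{\mathcal U}\varphi_i$.

**Proof of Theorem 2.** By scaling, take $K=1$. All limits are along $\mathcal U$. We first note:

($*$) If $(x_i)\in\mathcal N$, the family $(g_i)$ is bounded, and both $(\varphi_i)_{g_i}$ and $(\varphi_i)_{g_i^*}$ are at most $\varphi_i+(\varphi_i)_{x_i}$, then $(g_i)\in\mathcal N$.

Indeed, for $(a_i)\in\mathcal I$,
$$\|a_ig_i\|_{\varphi_i}^2\le\|a_i\|_{\varphi_i}^2+\|a_ix_i\|_{\varphi_i}^2\to0,\qquad\|g_i^*a_i^*\|_{\varphi_i}\le\|g_i\|\,\|a_i^*\|_{\varphi_i}\to0.$$
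So $\mathcal I(g_i)\subseteq\mathcal I$. The same holds for $(g_i^*)$, and taking adjoints proves ($*$).

By ($*$) with $x_i=0$, every family from $\prod S_1(M_i)$ lies in $\mathcal N$. Its class lies in $S_1(M)$, since the defining inequalities pass to the limit.

Conversely, let $(x_i)\in\mathcal N$ represent $x\in S_1(M)$. Apply Lemma 6 to $(\varphi_i)_{x_i}$ to obtain $y_i$ and $t_i$. By (3) and ($*$), the family $(1+y_i)$ lies in $\mathcal N$. So $(y_i)$ represents some $y\in M$, and
$$0\le\lim t_i=\|yx\|_\varphi^2-\|y\|_\varphi^2\le0.$$
By (4), $q(x_i)\to0$. Likewise $q(x_i^*)\to0$. Lemma 7 gives $b_i\in S_1(M_i)$ with $\|x_i-b_i\|^\#\to0$, so $(b_i)$ represents $x$. ∎

**Proof of Theorem 3.** Put $\tau=9n^2\varepsilon(x)$. Since $6\cdot9^{1/6}<9$, inequality (1) follows from $\operatorname{dist}(x,S_1)\le6n\tau^{1/6}$. The distance is at most $n$, so we may assume $\tau\le1$.

For $w\in\{x,x^*\}$, apply Lemma 6 to $\psi=\varphi_w\le n^2\varphi$. By (3), the positive contraction $y$ is right $(1+\sqrt{1+n^2})$-bounded, so $y\in S_{3n}$. Hence $t\le\tau$, and (4) gives $q(w)\le4\tau^{1/3}$. By Lemma 7,
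$$\operatorname{dist}(x,S_1)\le2n\sqrt{8\tau^{1/3}}\le6n\tau^{1/6}.$$
This proves (1).

For $y\in S_1$, the number $m=\max\{\|y\|_\varphi,1/k\}$ satisfies $m\le1$ and $m^2\le\|y\|_\varphi^2+k^{-2}$. Also $\|yw\|_\varphi\le m\,\mathrm{TB}_k(x)$. Since $\mathrm{TB}_k(x)\le n$, it follows that
$$\varepsilon(x)\le k^{-2}+(\mathrm{TB}_k(x)^2-1)_+\le k^{-2}+(n+1)(\mathrm{TB}_k(x)-1)_+.\tag{5}$$
Under the hypothesis of (a), this gives $\varepsilon(x)\le2k^{-2}$. Then (1) yields (a), because $2\cdot9^6<1100^2$.

For (b), put
$$\beta_n(s)=\inf_{k\ge1}\big(k^{-2}+n(n+1)2^ks\big),\qquad\alpha_n=\min\{n,\ 9n^{4/3}\beta_n^{1/6}\}.$$
By (5), $\varepsilon(x)\le\beta_n(\Phi_n(x))$, so (1) gives the required inequality. The function $\beta_n$ is nondecreasing and vanishes at $0$. Restricting the infimum to $k\le N$ changes it by at most $N^{-2}$. Thus $\beta_n$ is an effective uniform limit of rational piecewise linear functions. Hence $\alpha_n$ is continuous and computable, uniformly in $n$. ∎

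## 5. The axiomatization

### 5.1. The language

We first check that $P$ and $Q$ act on totally bounded elements. Let $f(s)=1/\cosh(s/2)$, so that $\|f\|_A=1$ and $f(L)=2\Delta^{1/2}(1+\Delta)^{-1}$. For $\xi=x\omega$ with $x\in S_n$,
$$R\xi=f(L)\Delta^{-1/2}\xi,\qquad\Delta^{1/2}R\xi=f(L)\xi,\qquad\Delta^{-1/2}R\xi=2\Delta^{-1/2}\xi-f(L)\xi.$$
By (2), $R\xi=z\omega$ for some $z\in S_{3n}$. Since $\mathcal K\cap i\mathcal K=0$, we get $P\xi=\frac12(z+z^*)\omega$ and $Q\xi=\frac12(z-z^*)\omega$.

So $P,Q,R$ induce maps $\mathbf P,\mathbf Q,\mathbf R:S_n\to S_{3n}$. The element $\mathbf Px$ is the unique self-adjoint $p\in M$ such that
$$\operatorname{Re}\varphi(v(x-p))=0\quad\text{for all }v\in M_{\rm sa}.\tag{6}$$

The language of [1] has sorts $S_n$ for $n\ge1$, and symbols for:

- $0$, $1$, adjoints, the state, and the inclusions between sorts;
- sums and differences $S_n^2\to S_{2n}$, and products $S_n^2\to S_{n^2}$;
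- multiplication by each scalar $\lambda$, from $S_n$ to $S_{n\max(1,\lceil|\lambda|\rceil)}$;
- $\mathbf P,\mathbf Q:S_n\to S_{3n}$ and $\mathbf R:S_n\to S_{6n}$.

For effectivity, scalars are restricted to the computable field $\mathbb Q(i,e)$.

The dissection $\mathcal D(M,\varphi)$ gives these symbols their evident meanings, with metric $\|\cdot\|^\#$. The required moduli of continuity are immediate. In particular, multiplication is $n$-Lipschitz in each variable, the maps $\varphi,\mathbf P,\mathbf Q$ are $\sqrt2$-Lipschitz, and $\mathbf R$ is $2\sqrt2$-Lipschitz.

### 5.2. The theory

Fix any family $(\alpha_n)$ as in Theorem 3(b), and include it among the connectives. Let $\Phi_{n,N}$ be the $N$-th partial sum of $\Phi_n$; it is a formula. The axioms (A1)–(A11) of $T_{W^*}$ can be grouped as follows, with inclusions suppressed.

**(T1)** The sorts form a unital \*-algebra with a state $\varphi$, and the metric is given by $\|\cdot\|^\#$. The inclusions are compatible isometries preserving the algebra operations and the state.

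**(T2)** For $x\in S_n$, $w\in\{x,x^*\}$ and $y$ in any sort, $\|wy\|_\varphi$ and $\|yw\|_\varphi$ are at most $n\|y\|_\varphi$.

**(T3)** For $n\ge2$, $N\ge1$ and $x\in S_n$, we have $\operatorname{dist}(x,S_1)\le\alpha_n(\Phi_{n,N}(x)+2^{-N})$.

**(T4)** The map $\mathbf P$ is a real-linear idempotent onto the self-adjoint elements, and $\operatorname{Re}\varphi((y+y^*)(x-\mathbf Px))=0$ for $y\in S_1$. Moreover $\mathbf Qx=i\mathbf P(-ix)$ and $\mathbf R=\mathbf P+\mathbf Q$.

**(T5)** Put $D_a(s)=e^{-a}(2-s)^2+e^as^2$. For $a\in\mathbb N$ and $x\in S_n$,
$$\inf_{y\in S_n}\|2\mathbf R(2-\mathbf R)x-D_a(\mathbf R)y\|^\#=0.$$

In a W\*-probability space, $D_a(R)$ is invertible because $D_a>0$ on $[0,2]$. Substituting $R=2(1+\Delta)^{-1}$ gives
$$D_a(R)^{-1}\,2R(2-R)=h_a(L).\tag{7}$$

### 5.3. Proof of Theorem 4

**Effectivity.** The axioms are explicit schemes with computable coefficients and target sorts, and the $\alpha_n$ are uniformly computable. So $T_{W^*}$ is effective.

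**Dissections are models.** Axioms (T1), (T2) and (T4) hold by definition. Axiom (T3) follows from Theorem 3(b), since $\Phi_n\le\Phi_{n,N}+2^{-N}\le1$. Axiom (T5) follows from (7) and the first sentence of Theorem 1.

**Models are dissections.** Let $A$ be a model, with sorts $A_n$ and union $V$. Scalar multiplication extends to $\mathbb C$ by completeness of the sorts. So $V$ is a complex \*-algebra with a state; let $(H,\omega)$ be its GNS space.

By (T2), left and right multiplications are bounded on $H$. The left representation is faithful, since $\|\cdot\|^\#$ is a norm on $V$. Put $M=V''$, with the vector state of $\omega$. Right multiplications lie in $M'$ and have $\omega$ as a cyclic vector, so this state is faithful. By (T2) again, $A_n\subseteq S_n(M)$.

Let $x\in A_n\cap S_1(M)$ with $n\ge2$. Then $\Phi_{n,N}(x)=0$ in $A$ for every $N$. By (T3) and the completeness of $A_1$, we get $x\in A_1$. Scaling gives
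$$V\cap S_n(M)=A_n\quad\text{for all }n.\tag{8}$$

Every self-adjoint element of $V$ is therefore a real multiple of some $y+y^*$ with $y\in A_1$. Since $V_{\rm sa}$ is strongly dense in $M_{\rm sa}$, (T4) implies (6). So $\mathbf P$, and with it $\mathbf Q$ and $\mathbf R$, has its intended meaning.

Let $x\in A_n$. By (T5) and (7), there are $y_j\in A_n$ with $y_j\omega\to h_1(L)x\omega$. For $z\in S_{2n}(M)$,
$$\|z^*\|_\varphi^2=\varphi(zz^*)\le\|zz^*\|_\varphi\le2n\|z\|_\varphi.$$
Hence $(y_j)$ is Cauchy for $\|\cdot\|^\#$, and its limit $y\in A_n$ satisfies $y\omega=h_1(L)x\omega$. Theorem 1 now gives $V=M_{\rm tb}$. By (8), $A=\mathcal D(M,\varphi)$.

**Morphisms.** Let $(M,\varphi)\subseteq(N,\psi)$ be an embedding, with expectation $E$. For $x\in M$ we have $\psi_x=\varphi_x\circ E$, so $S_n(M)\subseteq S_n(N)$. For $x\in S_n(M)$, $p=\mathbf P_Mx$ and $v\in N_{\rm sa}$,
$$\operatorname{Re}\psi(v(x-p))=\operatorname{Re}\varphi(E(v)(x-p))=0.$$
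By (6), the inclusion preserves $\mathbf P$, and hence $\mathbf Q$ and $\mathbf R$. So it restricts to an embedding of dissections, which determines it by density.

Conversely, an embedding of dissections gives a unital state-preserving \*-homomorphism $F_0:M_{\rm tb}\to N_{\rm tb}$ commuting with $\mathbf R$. Put $N_0=F_0(M_{\rm tb})''$. The isometry $W:x\omega_\varphi\mapsto F_0(x)\omega_\psi$ has range $\overline{N_0\omega_\psi}$. Hence $z\mapsto W^*zW$ is a normal \*-homomorphism on $N_0$. It is injective because $\omega_\psi$ is separating, and it sends $F_0(x)$ to $x$. It is therefore an isomorphism onto $M$, whose inverse $F$ is a normal state-preserving extension of $F_0$.

From $WR_\varphi=R_\psi W$, functional calculus gives $W\Delta_\varphi^{it}=\Delta_\psi^{it}W$. Thus $F\circ\sigma_t^\varphi=\sigma_t^\psi\circ F$. So $N_0$ is $\sigma^\psi$-invariant, and Takesaki's theorem shows that $F$ is an embedding. We have shown that $\mathcal D$ is full, faithful and essentially surjective.

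**Ultraproducts.** Theorem 2 identifies the sorts of $\prod_{\mathcal U}\mathcal D(M_i,\varphi_i)$ isometrically with those of $\mathcal D(\prod_{\mathcal U}(M_i,\varphi_i))$. The algebra operations, inclusions and states agree by definition. Self-adjoint elements have self-adjoint representatives, so (6) passes to the limit. Hence $\mathbf P$, $\mathbf Q$ and $\mathbf R$ agree as well. ∎
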